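\documentclass{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The $q$ growth model from random encounters:\\ exact derivation and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the $q$ growth model, and the entropic law from which it was obtained by truncation, from a stochastic model of cells that meet in groups of random size. No expansion in the density is made. The $q$ model, which contains the West, von Bertalanffy, Gompertz and logistic laws, arises exactly if and only if $0<q\le2$. A growth rate proportional to the Tsallis entropy arises if and only if $q\in(0,2]\cup[3,4]$ or $q$ is an integer. We then show that the $q$ curves are the only possible universal curves for dilute populations with a decreasing per capita birth rate. In the encounter model, a universal curve exists if and only if the group size satisfies a regular variation condition. For $0<q\le2$ this is the condition that defines the domain of attraction of a stable law of index $q$. We also find the necessary and sufficient size for a finite population to follow the curve. For $q<1$ a single founding cell suffices, and the curve starts as $t^D$ with $D=1/(1-q)$.
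\end{abstract}

\section{Introduction}

A small number of growth laws, such as those of Gompertz, von Bertalanffy \cite{Bert} and Richards \cite{Richards}, describe very different living systems. West, Brown and Enquist \cite{West} placed the growth data of many species on one rescaled curve, and the same curve was applied to tumors in \cite{Guiot}.

Entropy offers one route to these laws. Calder\'on and Kwembe \cite{Calderon} postulated that the growth rate is proportional to the Boltzmann--Gibbs entropy. Gonz\'alez and Rond\'on \cite{GR} replaced this entropy by that of Tsallis \cite{Tsallis}. Rond\'on, Sotolongo-Costa, Gonz\'alez and Lee \cite{RSGL} expanded the resulting equation at low density and found a $q$ growth model of West's form. Their derivation rests on the postulate, and it uses the expansion at densities where the expansion is not valid.

The family of laws has also been organized phenomenologically \cite{Castorina,Martinez}. In Ref.~\cite{Banavar} it was pointed out that a collapse of data does not by itself fix the growth exponent.

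Several microscopic mechanisms are known. Mean-field inhibition between cells on a fractal structure gives the Bertalanffy--Richards family \cite{Mombach,Ribeiro}, and a noisy environment gives Richards growth \cite{Swartz}. The closest work is that of Kimmel et al.\ \cite{Kimmel}, who obtain five classical laws from contact inhibition. Their neighborhoods are bounded. The Gompertz law appears there through a Taylor expansion that fails at low density, and the von Bertalanffy law through a length-scale argument.

In this paper we allow neighborhoods of arbitrary random size. We first derive both the entropic postulate and the $q$ model at all densities, and determine every $q$ for which this can be done (Result~\ref{res:exact}). Our main goal is then to explain why this family is universal. We prove that no other universal curve exists in the dilute limit (Result~\ref{res:rigid}), and we find all the group size distributions that lead to each curve (Result~\ref{res:domain}). To our knowledge, the works above and their successors give neither a derivation of the postulate nor such a necessary and sufficient condition.

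Some of the tools come from other fields. Expansions of entropies in sampling probabilities are used for diversity indices \cite{ZG}, and the coefficients \eqref{cm} below are known as offspring laws of solvable branching processes \cite{SL}. The functional equation of Section~\ref{sec:universal} is the one in de Haan's theory of extended regular variation \cite[Appendix B]{dHF}. Characterizations of scaling limits by regular variation, in analogy with stable laws, were obtained for coagulation and branching in \cite{MP,ILP}.

Section~2 recalls the entropic law and its truncation. Section~3 introduces the encounter model, derives the exact laws and gives examples. Section~4 treats the universal curve, the error of the truncation and finite populations. Section~5 contains the conclusions.

\section{Tsallis entropy and its truncation}

Let $N$ cells occupy a habitat of $K$ sites, and put $p=N/K$. The capacity $K$ is called $N_\infty$ in \cite{RSGL}. Define
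\begin{equation}
G_q(p)=\frac{p^q-p}{1-q},\qquad G_1(p)=-p\ln p .
\end{equation}
For $q>0$, the Tsallis entropy of the two states of a site is
\begin{equation}\label{Sq}
S_q(p)=\frac{1-p^q-(1-p)^q}{q-1}=G_q(p)+G_q(1-p),
\end{equation}
and the entropic law of \cite{GR} reads
\begin{equation}\label{entropic}
\frac{dp}{dt}=kS_q(p),\qquad k>0 .
\end{equation}
In Ref.~\cite{RSGL} the term $(1-p)^q$ is replaced by $1-qp$. With $u=N/M_\infty$, $M_\infty=q^{1/(q-1)}K$ and $\tau=qkt$, this gives the $q$ growth model
\begin{equation}\label{qmodel}
\frac{du}{d\tau}=G_q(u).
\end{equation}
Its solution with $u(0)=u_0$ is the $q$ curve
\begin{equation}\label{qcurve}
U_q(\tau;u_0)=\left[1-\left(1-u_0^{1-q}\right)e^{-\tau}\right]^{1/(1-q)},\qquad U_1(\tau;u_0)=u_0^{\exp(-\tau)} .
\end{equation}
We use \eqref{qmodel} and \eqref{qcurve} for every real $q$.

The truncation requires $N\ll K$. However, $M_\infty>K$ for all $q>0$, and $M_\infty>eK$ for $0<q<1$. The plateau of the truncated model thus lies above the capacity, which solutions of \eqref{entropic} never exceed. The sigmoidal curve \eqref{qcurve} therefore needs a different justification.

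\section{Random encounters produce the entropic growth laws}

Fix rates $a_m\ge0$ for $m\ge2$, with $0<\sum_m a_m<\infty$, and constants $\eta\in[0,1]$ and $\delta\ge0$. Encounters of size $m$ occur at rate $Ka_m$. In an encounter, $m$ sites are drawn uniformly and independently, and the first is called focal. The population changes in three ways.
\begin{itemize}
\item \emph{Colonization.} If the focal site is vacant and another site of the group is occupied, a daughter cell fills the focal site.
\item \emph{Division.} If the focal site is occupied and another site of the group is vacant, then with probability $\eta$ a daughter cell fills one such site.
\item \emph{Loss.} Each cell dies at rate $\delta$.
\end{itemize}
The division rule is the contact inhibition of \cite{Kimmel}. For $\eta=1$, a birth occurs precisely when the group contains both kinds of site.

The number $N(t)$ is a birth and death chain with death rate $\delta N$ and birth rate $Kb(N/K)$, where
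\begin{equation}\label{b}
b(p)=\sum_{m\ge2}a_m\Big\{\big[(1-p)-(1-p)^m\big]+\eta\big[p-p^m\big]\Big\}.
\end{equation}
This function is continuous and concave, positive on $(0,1)$, and zero at both ends. With the tails $A_j=\sum_{m>j}a_m$, the per capita birth rate is
\begin{equation}\label{g}
g(p)=\frac{b(p)}{p}=\sum_{j\ge1}A_j(1-p)^j+\eta\sum_{m\ge2}a_m\left(1-p^{m-1}\right).
\end{equation}
It decreases strictly to $g(1)=0$. For $\delta<g(0^+)$ there is a unique equilibrium density $\eps\in(0,1]$ with $g(\eps)=\delta$. We write $N_*=\eps K$. The associated growth law is
\begin{equation}\label{law}
\frac{dp}{dt}=b(p)-\delta p=p\,[g(p)-g(\eps)] .
\end{equation}

Limits of such chains as $K\to\infty$ are classical \cite{Kurtz}. We need a bound that is uniform in the rates, because $b$ may have infinite slope at $0$. Let $1\le N(0)=N_0\le N_*$, and let $\bar N(t)=Kp(t)$ be the solution of \eqref{law} with the same initial value. It is nondecreasing. For $Z=N/\bar N-1$, the drift of $Z^2$ is
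\[
2Z\,\frac{N}{\bar N}\left[g(N/K)-g(\bar N/K)\right]+\frac{Kb(N/K)+\delta N}{\bar N^2}.
\]
The first term is nonpositive because $g$ decreases, and it is read as zero when $N=0$. Put $\mu=\E N$, so that $\mu'=\E[Kb(N/K)]-\delta\mu$. Dynkin's formula, stopped when $|Z|$ first reaches $x>0$, gives
\[
x^2\,\Prob\Big(\sup_{t\le T}|Z|>x\Big)\le\int_0^T\frac{\mu'+2\delta\mu}{\bar N^2}\,dt .
\]
By Jensen's inequality, $\mu'\le\mu[g(\mu/K)-\delta]$. Thus $\mu/\bar N$ cannot increase while it is at least $1$, and so $\mu\le\bar N$. Integration by parts then yields
\[
\int_0^T\frac{\mu'}{\bar N^2}\,dt=\frac{\mu(T)}{\bar N(T)^2}-\frac1{N_0}+2\int_0^T\frac{\mu\bar N'}{\bar N^3}\,dt\le\frac1{N_0}-\frac1{\bar N(T)} .
\]
Since also $\mu/\bar N^2\le1/N_0$, we obtain
\begin{equation}\label{bound}
\Prob\left(\sup_{t\le T}\left|\frac{N(t)}{\bar N(t)}-1\right|>x\right)\le\frac{1+2\delta T}{x^2N_0}.
\end{equation}
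Hence \eqref{law} is the large population limit of the model at every density.

\subsection{Exact laws and the admissible values of $q$}

We now ask when $b$ equals $kG_q$ or $kS_q$. For $q>0$ put
\begin{equation}\label{cm}
c_2=\frac q2,\qquad c_m=\frac{q(2-q)(3-q)\cdots(m-1-q)}{m!}\quad(m\ge3).
\end{equation}
The binomial series, or the logarithmic series if $q=1$, gives
\begin{equation}\label{series}
G_q(1-s)=s-\sum_{m\ge2}c_ms^m .
\end{equation}
It converges absolutely on $[0,1]$, and $s=1$ shows that $\sum_mc_m=1$. Writing $B_m(p)=1-p^m-(1-p)^m$, we find
\begin{equation}\label{expansions}
G_q(p)=\sum_{m\ge2}c_m\big[(1-p)-(1-p)^m\big],\qquad S_q(p)=\sum_{m\ge2}c_mB_m(p).
\end{equation}

Consider first $\eta=0$. Comparing powers of $1-p$ shows that $b=kG_q$ if and only if $a_m=kc_m$ for all $m$. These rates are nonnegative for $q\le2$, whereas $c_3<0$ for $q>2$.

For $\eta=1$ we have $b=\sum_ma_mB_m$, and the same rates give $b=kS_q$ when $q\le2$. The $B_m$ are linearly dependent, so further values of $q$ are possible. For an integer $q\ge2$, the single rate $a_q=k/(q-1)$ works. For $3<q<4$, the only negative coefficient is $c_3=q(2-q)/6$. Since $B_3=\frac32B_2$, we can absorb it and take
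\[
a_2=k\left(c_2+\tfrac32c_3\right)=\frac{kq(4-q)}4,\qquad a_3=0,\qquad a_m=kc_m\quad(m\ge4).
\]

We show that there are no other cases. Suppose that $q>2$ is not an integer and that $b=kS_q$. Put $\alpha_m=(q-1)a_m/k\ge0$, $\alpha_1=0$ and $\Phi(s)=\sum_m\alpha_ms^m$. Then
\[
\Phi(p)+\Phi(1-p)=\Phi(1)-1+p^q+(1-p)^q .
\]
Let $(x)_i=x(x-1)\cdots(x-i+1)$. Differentiating $i\ge1$ times on $(0,1)$ gives
\begin{equation}\label{diff}
\Phi^{(i)}(p)+(-1)^i\Phi^{(i)}(1-p)=(q)_i\left[p^{q-i}+(-1)^i(1-p)^{q-i}\right].
\end{equation}
If $2<q<3$, take $i=3$ and let $p\to0$. The right side tends to $+\infty$. The left side is at most $\Phi'''(p)$, which stays bounded, so this range is excluded.

If $q>4$, let $p\to0$ in \eqref{diff} for $i=1,2,3$. Monotone convergence gives
\begin{equation}\label{moments}
\sum_m m\,\alpha_m=q,\qquad\sum_m(m)_2\,\alpha_m=(q)_2-2\alpha_2,\qquad\sum_m(m)_3\,\alpha_m=(q)_3+6\alpha_3 .
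\end{equation}
Let $\nu\ge4$ be the integer part of $q$, and consider
\[
Q(x)=x(x-\nu)(x-\nu-1)=(x)_3-2(\nu-1)(x)_2+\nu(\nu-1)x .
\]
By \eqref{moments},
\[
Q(q)=\big[Q(2)-4(\nu-1)\big]\alpha_2+\big[Q(3)-6\big]\alpha_3+\sum_{m\ge4}Q(m)\alpha_m .
\]
Here $Q(2)=2(\nu-2)(\nu-1)\ge4(\nu-1)$, $Q(3)=3(\nu-3)(\nu-2)\ge6$, and $Q(m)\ge0$ at every positive integer. The right side is therefore nonnegative. But $Q(q)<0$, since $\nu<q<\nu+1$. This contradiction completes the proof of the following statement.

\begin{result}\label{res:exact}
Let $q>0$ and $k>0$.
\begin{enumerate}
\item[(i)] For $\eta=0$, there are rates with $b=kG_q$ on $[0,1]$ if and only if $q\le2$. They are unique and equal to $kc_m$.
\item[(ii)] For $\eta=1$, there are rates with $b=kS_q$ on $[0,1]$ if and only if $q\in(0,2]\cup[3,4]$ or $q$ is an integer. For $q\le2$ one can take the rates in (i).
\end{enumerate}
For $\delta=0$, the large population limits are the $q$ model \eqref{qmodel}, with $u=p$ and $\tau=kt$, and the entropic law \eqref{entropic}, respectively.
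\end{result}

For $0<q\le2$ the entropy thus has a direct meaning: $S_q(p)$ is the probability that a group, whose size has the distribution $c_m$, contains both occupied and vacant sites. The two terms in \eqref{Sq} correspond to colonization and division.

\subsection{Classical growth laws and their group sizes}

Take $\eta=0$ and $a_m=kc_m$. The classical laws correspond to the following distributions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
\hline
$q$ & Law & $G_q(p)$ & $c_2,\ c_3,\ c_4$\\
\hline
$2$ & logistic & $p(1-p)$ & $1,\ 0,\ 0$\\
$1$ & Gompertz & $-p\ln p$ & $1/2,\ 1/6,\ 1/12$\\
$3/4$ & West & $4(p^{3/4}-p)$ & $3/8,\ 5/32,\ 45/512$\\
$2/3$ & von Bertalanffy & $3(p^{2/3}-p)$ & $1/3,\ 4/27,\ 7/81$\\
$1/2$ & square root & $2(p^{1/2}-p)$ & $1/4,\ 1/8,\ 5/64$\\
\hline
\end{tabular}
\end{center}
The range $1<q<2$ gives Richards laws. For $0<q<2$, a telescoping sum gives
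\begin{equation}
\sum_{m>j}c_m=\frac{\Gamma(j+1-q)}{\Gamma(2-q)\,j!}\sim\frac{j^{-q}}{\Gamma(2-q)} .
\end{equation}
Thus $q$ is the tail exponent of the group size. The Gompertz case $c_m=1/[m(m-1)]$ lies on the border between finite and infinite mean size. With $\eta=1$, it gives the Boltzmann--Gibbs postulate of \cite{Calderon}.

Bounded neighborhoods cannot give any of the laws with $q\le1$ exactly in this model. For such neighborhoods \eqref{g} is bounded, while $G_q(p)/p$ diverges as $p\to0$.

\section{The $q$ curves are the only universal sigmoidal curves}\label{sec:universal}

The rates \eqref{cm} are special, and a universal law should not depend on such a choice. We now consider populations that are limited by loss, so that their equilibrium density $\eps$ is small. In this regime the whole growth curve, including its plateau, lies at low density.

For the moment, let $g$ be \emph{any} continuous and strictly decreasing function on an interval $(0,p_0]$. It need not come from encounters. Let $p_\eps$ solve $dp/dt=p[g(p)-g(\eps)]$ with $p_\eps(0)=u_0\eps$. We say that the curves \emph{collapse} if there are $u_0\in(0,1)$ and time scales $r(\eps)>0$ such that
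\begin{equation}\label{collapse}
u_\eps(\tau)=\frac{p_\eps(\tau/r(\eps))}{\eps}\longrightarrow U(\tau)\qquad(\eps\to0)
\end{equation}
for every $\tau\ge0$, where $U$ is continuous and strictly increasing, with $U(\infty)=1$. No form is assumed for $r$ or $U$.

Suppose that the curves collapse. The rescaled equation is
\begin{equation}\label{Feps}
\frac{du_\eps}{d\tau}=u_\eps F_\eps(u_\eps),\qquad F_\eps(v)=\frac{g(\eps v)-g(\eps)}{r(\eps)} .
\end{equation}
The time at which $\ln u_\eps$ reaches $z\in[\ln u_0,0)$ is
\[
T_\eps(z)=\int_{\ln u_0}^z\frac{ds}{F_\eps(e^s)} .
\]
This function is convex, because $F_\eps$ is positive and decreasing on $(0,1)$. By \eqref{collapse} and monotonicity, it converges to $T(z)=U^{-1}(e^z)$. Derivatives of convergent convex functions converge wherever the limit is differentiable. Hence
\[
F_\eps(v)\longrightarrow F(v)=1/T'(\ln v)\in(0,\infty)
\]
on a set $E$ that omits only countably many points of $(u_0,1)$. Moreover $F(v)\to0$ as $v\to1$, since $T(0^-)=\infty$.

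The definition \eqref{Feps} implies the identity
\begin{equation}\label{cocycle}
F_\eps(xy)=F_\eps(y)+\frac{r(\eps y)}{r(\eps)}\,F_{\eps y}(x),\qquad 0<x,y<1 .
\end{equation}
Given $y\in E$, choose $x\in E$ with $xy\in E$. Then \eqref{cocycle} shows that $r(\eps y)/r(\eps)$ has a finite limit $R(y)$. By \eqref{cocycle} again, the set of points where both limits $F$ and $R$ exist and are finite is closed under multiplication. Every number in $(0,1)$ is a finite product of elements of $E$. Therefore both limits exist on all of $(0,1)$, the function $F$ is positive and nonincreasing, and
\begin{equation}\label{functional}
R(xy)=R(x)R(y),\qquad F(xy)=F(y)+R(y)F(x).
\end{equation}

We solve \eqref{functional} by the standard argument \cite{dHF}. Exchanging $x$ and $y$ shows that $(1-R)/F$ is a constant $\gamma$. If $\gamma=0$, then $F(xy)=F(x)+F(y)$, and monotonicity gives $F(v)=-c\ln v$. In this case we set $q=1$. If $\gamma\ne0$, then $R=1-\gamma F$ is monotone and multiplicative, and it tends to $1$ at $1$. So $R(v)=v^{q-1}$ for some $q\ne1$. In both cases there is $c>0$ such that
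\begin{equation}\label{Flimit}
F(v)=c\int_v^1s^{q-2}\,ds=c\,\frac{G_q(v)}v .
\end{equation}
Finally, $T'(z)=1/F(e^z)$ gives $U'=cG_q(U)$. We have proved the following.

\begin{result}\label{res:rigid}
If the growth curves of a continuous, strictly decreasing per capita rate collapse, then $U(\tau)=U_q(c\tau;u_0)$ for some real $q$ and some $c>0$.
\end{result}

Every real $q$ occurs in this generality, as the choice $g(p)=G_q(p)/p$ shows. The encounter model restricts $q$ and determines its value.

\subsection{The group sizes that lead to each curve}

A positive measurable function $f$ is regularly varying with index $\beta$, at $0$ or at $\infty$, if $f(sx)/f(x)\to s^\beta$ for every $s>0$ in that limit. Index $0$ is called slow variation. We use three standard facts \cite[Sections 1.5 and 1.7]{BGT}.
\begin{itemize}
\item[(a)] The convergence is uniform for $s$ in compact subsets of $(0,\infty)$.
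\item[(b)] Let $f$ be continuous and regularly varying at $0$ with index $\beta$. If $\beta>-1$, then $\int_0^pf\sim pf(p)/(\beta+1)$. If $\beta<-1$, then $\int_p^{p_0}f\sim pf(p)/|\beta+1|$.
\item[(c)] Let $w_j\ge0$ and $\beta\ge0$. Then $\sum_{j\le x}w_j$ is regularly varying at $\infty$ with index $\beta$ if and only if $\sum_jw_j(1-p)^j$ is regularly varying at $p=0$ with index $-\beta$.
\end{itemize}

Return to the rate \eqref{g}, with arbitrary $a_m$ and $\eta$. Its slope is $-g'=h=h_0+\eta h_1$, where
\begin{equation}\label{h}
h_0(p)=\sum_{j\ge1}jA_j(1-p)^{j-1},\qquad h_1(p)=\sum_{m\ge2}(m-1)a_mp^{m-2}.
\end{equation}
As $p\to0$, the function $h_1$ tends to $a_2$, and $h_0$ rises to a limit in $(0,\infty]$. Thus $h/h_0$ tends to a finite constant $C\ge1$. Define
\begin{equation}
W(x)=\sum_{j\le x}jA_j,\qquad\rho(\eps)=\eps h(\eps).
\end{equation}
The quantity $\rho$ is the rate at which \eqref{law} relaxes to equilibrium.

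Suppose that the curves collapse. We have $F_\eps(v)=(\eps/r(\eps))\int_v^1h(\eps s)\,ds$, and $h(\eps s)/h_0(\eps s)\to C$ uniformly for $0<s\le1$. By \eqref{Flimit},
\[
\frac{C\eps}{r(\eps)}\int_v^1h_0(\eps s)\,ds\longrightarrow c\int_v^1s^{q-2}\,ds,\qquad0<v<1 .
\]
The left side is convex in $v$, because $h_0$ is nonincreasing. We may therefore differentiate the limit, and obtain $C\eps h_0(\eps v)/r(\eps)\to cv^{q-2}$. Dividing this relation at two values of $v$ shows that $h_0$ is regularly varying with index $q-2$. Since $h_0$ is nonincreasing, $q\le2$. By (c), $W$ is regularly varying with index $2-q$. The bound $W(x)\le A_1x^2$ gives $q\ge0$.

Conversely, suppose that $W$ is regularly varying. It is nondecreasing and at most $A_1x^2$, so its index is $2-q$ with $0\le q\le2$. By (c), the functions $h_0$ and $h$ have index $q-2$. Choose $r=\rho$. By (a),
\begin{equation}\label{uniform}
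\frac{vF_\eps(v)}{G_q(v)}=\frac{\int_v^1h(\eps s)/h(\eps)\,ds}{\int_v^1s^{q-2}\,ds}\longrightarrow1
\end{equation}
uniformly on $[u_0,1)$, for every $u_0\in(0,1)$. Separation of variables places $u_\eps(\tau)$ between $U_q((1-\theta_\eps)\tau;u_0)$ and $U_q((1+\theta_\eps)\tau;u_0)$, where $\theta_\eps\to0$. As $U_q$ approaches $1$ exponentially, $u_\eps\to U_q$ uniformly in $\tau\ge0$. This gives our main result.

\begin{result}\label{res:domain}
For any rates $a_m$ and any $\eta\in[0,1]$, the growth curves of the encounter model collapse if and only if $W$ is regularly varying at infinity. Its index is then $2-q$ with $0\le q\le2$, and for every $u_0\in(0,1)$,
\[
\sup_{\tau\ge0}\left|\frac{p_\eps(\tau/\rho(\eps))}{\eps}-U_q(\tau;u_0)\right|\longrightarrow0\qquad(\eps\to0).
\]
\end{result}

For $q<2$ the condition is equivalent to
\begin{equation}\label{tail}
A_j=j^{-q}\ell(j),\qquad\ell\text{ slowly varying}.
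\end{equation}
This follows from the monotone density theorem \cite[Theorem 1.7.2]{BGT} and its direct counterpart, since $W(x)\sim\frac12\int_1^{x^2}A_{\lfloor\sqrt z\rfloor}\,dz$ whenever $W$ is unbounded. Every group size of finite variance has $q=2$. For $0<q\le2$, these are the classical conditions for a nonconstant positive random variable to be attracted to a stable law of index $q$ \cite[Section XVII.5]{Feller}.

The logistic curve thus plays the role of the Gaussian law. The Gompertz, West and von Bertalanffy curves correspond to the stable indices $1$, $3/4$ and $2/3$. The endpoint $q=0$ is the monomolecular law $u'=1-u$. The exponent depends neither on $\eta$ nor on any finite number of the rates, provided the rates do not all vanish.

A collapse is not automatic. Take $0<q<2$, put $a_m=m^{-q}$ when $m$ is a power of $2$, and put $a_m=0$ otherwise. Then $W(x)$ has order $x^{2-q}$. However, $A_{2^i-1}/A_{2^i}=2^q$ for all $i\ge1$, so \eqref{tail} fails. These strictly hierarchical group sizes have no universal curve.

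\subsection{Error of the truncation}

We can now state when the entropic law reduces to the $q$ model. Let $0<q<2$, and consider
\[
\frac{dp}{dt}=kS_q(p)-\delta p
\]
with equilibrium $\eps\in(0,1)$. This is the case $\eta=1$, $a_m=kc_m$. Here $h_0=-(kG_q/p)'=kp^{q-2}$. Using $m-1\le m(m-1)/2$ and differentiating \eqref{series} twice, we get
\[
0\le h_1(p)\le\frac k2\sum_{m\ge2}m(m-1)c_mp^{m-2}=\frac{kq}2(1-p)^{q-2}.
\]
For $p\le\eps$ it follows that
\[
kp^{q-2}\le h(p)\le(1+\theta)\,kp^{q-2},\qquad\theta=\frac q2\left(\frac{\eps}{1-\eps}\right)^{2-q}.
\]
Put $u=p/\eps$ and $\tau=k\eps^{q-1}t$. Integrating the last inequalities from $\eps u$ to $\eps$ gives $G_q(u)\le du/d\tau\le(1+\theta)G_q(u)$. Therefore, for $u(0)=u_0\in(0,1)$,
\begin{equation}\label{sandwich}
U_q(\tau;u_0)\le u(\tau)\le U_q\big((1+\theta)\tau;u_0\big)\qquad\text{for all }\tau\ge0 .
\end{equation}
For West's exponent $q=3/4$ and $\eps=0.01$, we have $\theta\approx1.2\times10^{-3}$. Thus the curve of \cite{RSGL} is accurate at all times once loss keeps the population dilute. Its plateau is then $N_*$ rather than $M_\infty$.

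For $q>2$ the truncation fails even in this regime. In that case $-(kS_q/p)'\to kq/2$ as $p\to0$, and the argument of \eqref{uniform} gives the logistic curve.

\subsection{Finite populations and power law growth}

A dilute population may contain too few cells to follow \eqref{law}. Assume that $W$ has index $2-q$, and take a sequence of systems with $\eps\to0$ and $N_*=\eps K\to\infty$. Define
\begin{equation}
X(\tau)=\frac{N(\tau/\rho)}{N_*},\qquad\Lambda=\frac{N_*\rho}{\delta}.
\end{equation}
Convergence of $X$ will mean convergence in probability, uniformly on bounded intervals of $\tau$. We use $r=\rho$ in $F_\eps$.

Let $X(0)\to u_0\in(0,1)$. For $T=\tau/\rho$, the right side of \eqref{bound} equals
\[
\frac{1}{x^2X(0)}\left(\frac1{N_*}+\frac{2\tau}\Lambda\right).
\]
Solutions of \eqref{law} are monotone in their initial value, and $U_q$ is continuous in $u_0$. Result~\ref{res:domain} therefore shows that $X\to U_q(\cdot\,;u_0)$ if $\Lambda\to\infty$.

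Conversely, suppose that $X\to U_q(\cdot\,;u_0)$. Choose an open interval $J$ that contains $[u_0,U_q(1;u_0)]$ and whose closure lies in $(0,1)$. Let $\sigma$ be the smaller of $1$ and the exit time of $X$ from $J$, so that $\Prob(\sigma=1)\to1$. Consider the stopped martingale
\[
M=X(\sigma)-X(0)-\int_0^\sigma XF_\eps(X)\,d\tau .
\]
By \eqref{uniform}, it is uniformly bounded and tends to $0$ in probability. Hence $\E M^2\to0$. On the other hand,
\[
\E M^2=\E\int_0^\sigma\frac{Kb(N/K)+\delta N}{\rho N_*^2}\,d\tau\ge\frac{(\inf J)\,\E\sigma}{\Lambda},
\]
which forces $\Lambda\to\infty$.

Now let $q<1$. Applying (b) to $g(p)=\int_p^1h$ gives $g(p)\sim ph(p)/(1-q)$. So $g$ has index $q-1$, and $\rho/\delta\to1-q$. The condition $\Lambda\to\infty$ then holds automatically.

In this case we can start from $N(0)=1$. Fix $x>0$ with $x^{1-q}<1/2$, and put $L=\lceil xN_*\rceil$. In the states $1\le n<L$, the ratio of death rate to birth rate is at most
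\[
\kappa=\frac{g(\eps)}{g(x\eps)}\longrightarrow x^{1-q},
\]
so eventually $\kappa\le1/2$. Comparison with a biased random walk shows that, from any $n+1\le L$, the chain reaches $n$ before $L$ with probability at most $\kappa$. In particular, it dies out before reaching $L$ with probability at most $\kappa$.

Let $t_x$ be the time at which the chain first reaches $0$ or $L$. At each visit to a state $n$, the chain steps up and does not return before $t_x$ with probability at least $\frac23\cdot\frac12$. The mean number of visits to $n$ is therefore at most $3$. Each visit lasts on average at most $1/[Kb(n/K)]$. Since $b$ increases near $0$ and $1/b$ has index $-q>-1$, fact (b) gives
\[
\E t_x\le3\sum_{n=1}^{L-1}\frac1{Kb(n/K)}\le3\int_0^{x\eps}\frac{dp}{b(p)}\sim\frac3{(1-q)g(x\eps)}\sim\frac{3x^{1-q}}\rho .
\]
Put $y=x^{(1-q)/2}$. By Markov's inequality, the chain reaches $L$ at a rescaled time $\rho t_x\le y$, except on an event of probability at most $y^2+3y+o(1)$. Until that time $X\le x+1/N_*$. Afterwards, by the strong Markov property and the convergence already proved, $X(\rho t_x+\tau)$ converges to
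\[
U_q(\tau;x)=U_q\big(\tau-\ln(1-y^2);0\big).
\]
The function $U_q(\cdot\,;0)$ is uniformly continuous and vanishes at $0$. Letting $x\to0$ gives $X\to U_q(\cdot\,;0)$. We summarize these conclusions.

\begin{result}\label{res:finite}
Let $W$ be regularly varying with index $2-q$, and let $\eps\to0$ and $N_*\to\infty$.
\begin{enumerate}
\item[(i)] If $X(0)\to u_0\in(0,1)$, then $X\to U_q(\cdot\,;u_0)$ if and only if $N_*\rho/\delta\to\infty$.
\item[(ii)] If $q<1$, this condition always holds, and a population founded by a single cell satisfies
\begin{equation}\label{single}
\frac{N(\tau/\rho)}{N_*}\longrightarrow\left(1-e^{-\tau}\right)^D,\qquad D=\frac1{1-q}.
\end{equation}
\end{enumerate}
\end{result}

For small $\tau$, the limit \eqref{single} behaves as $\tau^D$, which is the power law of \cite{RSGL}. Tail exponents $1/2$, $2/3$ and $3/4$ give quadratic, cubic and quartic growth. The limit contains no random delay and no probability of early extinction.

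For $q\ge1$ the condition in (i) is a real restriction. If $A_j$ is asymptotic to a multiple of $j^{-q}$, it reads $N_*\gg\ln(1/\eps)$ for $q=1$, and $N_*\gg\eps^{1-q}$ for $1<q<2$. For group sizes of finite variance it reads $N_*\gg1/\eps$.

\section{Conclusions}

We have obtained the entropic growth law and the $q$ growth model as exact large population limits of one encounter process, and we have found all the values of $q$ for which each derivation is possible. In the dilute limit, the $q$ curves are the only curves onto which a decreasing per capita rate can collapse. For encounters, the collapse is equivalent to a tail condition on the group size, and $q$ is the corresponding index. The same curves describe finite populations under a sharp size condition, and from the first cell when $q<1$.

The model is well mixed, and we make no claim about populations with persistent spatial correlations. It also does not select a particular exponent such as $3/4$. It does relate the exponent of a growth curve to the distribution of interaction group sizes, so measuring both in the same system would test the mechanism.

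\end{document}
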